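# The W-graph projection from tensor powers to symmetric powers, in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak constructed W-graph versions of tensoring with the defining representation $V$ of $S_n$. He determined the limit at $u=0$ of the projection $V\otimes V\otimes E\to S^2V\otimes E$ on canonical bases, and left higher symmetric powers open. We determine the limit of $V^{\otimes d}\otimes E\to S^dV\otimes E$ for all $n$ and $d$, where $E$ is any cellular subquotient of the regular W-graph. After an explicit rescaling, every canonical basis element goes to a canonical basis element or to zero, and every basis element of the target is reached. The rule is given by Robinson–Schensted insertion.

## 1. Introduction

### The problem

Let $H_n$ be the Hecke algebra of $S_n$ over $A=\mathbb Z[u,u^{-1}]$, with $(T_i-u)(T_i+u^{-1})=0$. We write $C_w$ for the Kazhdan–Lusztig element denoted $C'_w$ in [KL, B1]. It is the unique bar-invariant element of $T_w+\sum_y u^{-1}\mathbb Z[u^{-1}]T_y$. Put $[k]=(u^k-u^{-k})/(u-u^{-1})$.

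The extended affine symmetric group consists of the bijections $x:\mathbb Z\to\mathbb Z$ with $x(i+n)=x(i)+n$. It contains the element $\pi:i\mapsto i+1$ of length zero. Let $W_d^+$ be the set of $x$ such that $x(i)>0$ for all $i>0$ and for exactly $d$ integers $i\le0$. This set has $n!\binom{n+d-1}{d}$ elements.

Let $M_d$ be the span of the $T_x$, $x\in W_d^+$, in the extended affine Hecke algebra. It is also the span of the corresponding $C_x$ [B1, §4.5; B2]. We study the multiplication map
$$m:\ N_d:=M_1\otimes_{H_n}\cdots\otimes_{H_n}M_1\longrightarrow M_d\qquad(d\text{ factors},\ N_0=H_n).$$
If $E$ is a W-graph module, then $N_d\otimes_{H_n}E$ and $M_d\otimes_{H_n}E$ have canonical bases, given by Howlett–Yin induction [HY]. At $u=1$, the map $m\otimes E$ is the projection $V^{\otimes d}\otimes E\to S^dV\otimes E$ [B1, Proposition 7.4].

### Previous results

For $d=2$, Blasiak showed that the reduced part of this map approximately sends each canonical basis element to $0$, to a canonical basis element, or to $[2]$ times one [B1, Theorem 8.8 and Corollary 8.9]. The reduced part corresponds to squarefree monomials. He also described the approximation on cells [B1, Theorems 9.1 and 9.3].

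In [B1, §10] he reports only partial success with higher symmetric powers. The sequel [B2] studies the cells of the target $M_d$. I know of no previous determination of the limit for $d\ge3$.

### The new result

Put $r_k=s_{k-1}\cdots s_1$, and let $h\mapsto h^{[k]}$ be the shift $T_i\mapsto T_{i+k}$. We use the same notation for shifted permutations. The bimodule $M_1$ is generated by $\pi$, subject only to $\pi T_i=T_{i+1}\pi$ for $1\le i\le n-2$ [B1, Proposition 7.8]. Hence
$$h_0\pi\otimes h_1\pi\otimes\cdots\otimes h_{d-1}\pi h_d\longmapsto h_0h_1^{[1]}\cdots h_d^{[d]}\tag{1}$$
defines a map $N_d\to H_{n+d}$ that commutes with the bar involutions.

It sends the standard basis vector $T_{r_{k_1}}\pi\otimes\cdots\otimes T_{r_{k_d}}\pi T_w$ to $T_z$. Here the Lehmer code of $z$ begins with $k_1-1,\dots,k_d-1$, and the last $n$ letters of $z$ have the relative order of $w$. As the $k_i$ range over $[1,n]$, these $z$ form the set
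$$\mathcal N_{n,d}=\{z\in S_{n+d}: z(j)<j+n\text{ for all }j\}.$$
The canonical basis of $N_d$ is characterized by bar invariance and congruence to the standard basis. So (1) identifies it with $\{C_z:z\in\mathcal N_{n,d}\}$. We make this identification throughout.

For a word $w$ with distinct letters, its *pattern* is the permutation with the same relative order. Let $P(w)$, $Q(w)$ and $\operatorname{sh}w$ be the insertion tableau, recording tableau and shape of the pattern. Put $a(\kappa)=\sum_i(i-1)\kappa_i$ and $a(w)=a(\operatorname{sh}w)$.

For $z=z(1)\cdots z(n+d)\in S_{n+d}$ we make the following definitions.

* The *head* $\operatorname{hd}z\in S_d$ is the pattern of the first $d$ letters. The *top* $\operatorname{tp}z\in S_d$ is the pattern of the $d$ largest letters.
* $z$ is *balanced* if $P(\operatorname{tp}z)=Q(\operatorname{hd}z)$.
* The *profile* of $z$ is $t(z)=(\lambda^0,\dots,\lambda^{2n})$. For $0\le i\le n$, $\lambda^i$ is the shape of the first $d+i$ letters, and $\lambda^{2n-i}$ is the shape of the $d+i$ largest letters.

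A profile is a path in Young's lattice that starts at a partition of $d$, goes up $n$ steps and then down $n$ steps. Such a path $t$ is a *loop* with *base* $\kappa$ if $\lambda^0=\lambda^{2n}=\kappa$. We then put $a(t)=a(\kappa)$. A loop is *primitive* if no positive integer is a part of every $\lambda^i$.

For $x\in W_d^+$, the *corner word* consists of the $d$ positive letters of $\cdots x(-1)\,x(0)$. Define
$$\alpha(x)=a(\text{corner word of }x).$$
Let $\omega(x)\in S_{n+d}$ be the pattern of the positive letters of $\cdots x(n-1)\,x(n)$. By periodicity, its head and its top both equal the pattern of the corner word. So $t(x):=t(\omega(x))$ is a loop, and $a(t(x))=\alpha(x)$.

**Theorem 1.** *Let $n\ge1$ and $d\ge0$. For $z\in\mathcal N_{n,d}$ write $m(C_z)=\sum_{x\in W_d^+}m_{z,x}C_x$.*

*(a) The bar-invariant Laurent polynomial $m_{z,x}$ has degree at most $\alpha(x)$.*

*(b) Its coefficient of $u^{\alpha(x)}$ is $1$ if $z$ is balanced and $t(z)=t(x)$. Otherwise this coefficient is $0$.*

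*(c) The map $x\mapsto t(x)$ is a bijection from $W_d^+$ onto the primitive loops. These are exactly the profiles of the balanced elements of $\mathcal N_{n,d}$. Thus $t(\theta(z))=t(z)$ defines a surjection $\theta$ from the balanced elements of $\mathcal N_{n,d}$ onto $W_d^+$, and the bound in (a) is attained for every $x$.*

*(d) We have $m_{z,x}=0$ unless $\alpha(x)\ge\max(a(\operatorname{hd}z),a(\operatorname{tp}z))$. If $z$ is balanced and $U=Q(\operatorname{hd}z)$, then*
$$m(C_z)=\phi(U,U)\,C_{\theta(z)}+(\text{terms }C_x\text{ with }\alpha(x)>\alpha(\theta(z))).$$
*Here $\phi(U,U)$ is the coefficient of $C_v$ in $C_v^2$, for the involution $v\in S_d$ with tableau $U$.*

**Corollary 2.** *Let $E$ be a cellular subquotient of the left regular W-graph of $S_n$, for example any Kazhdan–Lusztig left cell.*

*(a) The matrix of $m\otimes E$ is a submatrix of $(m_{z,x})$. The map $\theta$ restricts to a surjection from the balanced basis elements of $N_d\otimes_{H_n}E$ onto the basis of $M_d\otimes_{H_n}E$.*

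*(b) Each left cell of $N_d\otimes_{H_n}E$ either has no balanced element or is mapped bijectively by $\theta$ onto a left cell of $M_d\otimes_{H_n}E$.*

*(c) Over $\mathbb Q(u)$, the module $N_d\otimes_{H_n}E$ has a bar-invariant basis $\{\nu_z\}$ that tends to the canonical basis as $u\to0$, with $\nu_z\mapsto[2]^{\alpha(\theta(z))}C_{\theta(z)}$ for balanced $z$ and $\nu_z\mapsto0$ otherwise.*

Proposition 12 extends Blasiak's non-affine reduced map to all $d$ as well. One limitation should be noted. For $d=2$, [B1, Theorem 8.8] allows an arbitrary W-graph $E$. We treat cellular subquotients of the regular W-graph, which include the setting of [B1, §9].

**Examples.** For $d=2$, the balanced and unbalanced elements of the reduced part are Blasiak's "combinatorial reduced sym" and "combinatorial wedge". Here $\phi(U,U)$ is $1$ or $[2]$, and $\theta$ is injective.

For $d=3$, injectivity fails. Take $n=2$. The elements $21453=s_1s_3s_4$ and $23154=s_1s_2s_4$ are balanced and have the same profile. By (1), $m$ sends both canonical basis elements to $[2]C_{s_1s_0\pi^3}$. So the limiting kernel is no longer spanned by a subset of the canonical basis.

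If $E$ is the trivial representation, then $\bigoplus_d M_d\otimes_{H_n}E$ deforms the polynomial ring. Its basis is indexed by the $x$ with $x(1)>\dots>x(n)$. Put $\lambda_i=\lfloor(x(i)-1)/n\rfloor$. The corner word is a union of increasing subwords of lengths $\lambda_i$, and also a union of decreasing subwords of lengths $\lambda'_j$. By Greene's theorem its shape is $\lambda$, so $\alpha(x)=\sum(i-1)\lambda_i$.

### Method and credits

We show that $m$ is the restriction of a partial trace on $H_{n+d}$. We construct a canonical basis of the image of this trace and prove that it contains the affine Kazhdan–Lusztig basis.

The partial trace and the degree bound are modelled on Lusztig's parabolic character sheaves and truncated convolution [L1, L2], although no geometry is used. Up to conventions, $x\mapsto t(x)$ is the skew Robinson–Schensted correspondence of Sagan and Stanley [SS] with empty auxiliary partition. Its periodic form is studied in [IMS, HZ], and primitivity was suggested by the kernel of a pair of tableaux in [IMS]. We prove the properties of this map that we need. Classical facts on insertion and jeu de taquin are in [St, §7.13 and Appendix 1].

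## 2. Preliminaries

Extend scalars to the ordered field $K=\mathbb Q((u^{-1}))$. Put $\mathcal O=\mathbb Q[[u^{-1}]]$ and $A_0=\mathbb Q[u+u^{-1}]$. Then $K=A_0\oplus u^{-1}\mathcal O$.

Give each finite Hecke algebra the bilinear form for which the $T_w$ are orthonormal. Thus $\langle h,h'\rangle=\tau(h^*h')$, where $T_w^*=T_{w^{-1}}$ and the trace $\tau$ is the coefficient of the identity. The form is positive definite, and
$$\mathcal L:=\textstyle\sum_w\mathcal OT_w=\{h:\langle h,h\rangle\in\mathcal O\}.$$
So isometries and orthogonal projections preserve $\mathcal L$. We write $\equiv$ for congruence modulo $u^{-1}\mathcal L$, or modulo $u^{-1}\mathcal O$ for scalars.

For $\kappa\vdash d$, let $W_\kappa=S_{\kappa'_1}\times S_{\kappa'_2}\times\cdots$, with longest element $w_\kappa$. Put $Y_\kappa=P(w_\kappa)=Q(w_\kappa)$, a tableau of shape $\kappa$. Put $\rho_\kappa=\prod_i[\kappa'_i]!$. Then $C_{w_\kappa}^2=\rho_\kappa C_{w_\kappa}$ and $u^{-a(\kappa)}\rho_\kappa\equiv1$. Write $C_{PQ}=C_v$ when $v\in S_d$ has tableaux $(P,Q)$. We use three standard facts.

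**(F1)** The basis $\{C_{PQ}\}$ is cellular [KL, GL, G1]. The $C_v$ with $\operatorname{sh}v\trianglelefteq\kappa$ span a two-sided ideal. For tableaux of shape $\kappa$, we have $C_{PQ}C_{P'Q'}=\phi(Q,P')C_{PQ'}$ modulo terms of shape $\lambda\lhd\kappa$, with $\phi$ symmetric. Note that $\lambda\lhd\kappa$ implies $a(\lambda)>a(\kappa)$.

**(F2)** We have $hT_s=uh$ if and only if $h$ is a combination of elements $C_y$ with $ys<y$. The same holds on the left.

**(F3)** If every simple reflection of $W_\kappa$ is a right descent of $v\in S_d$, then $Q(v)=Y_\kappa$ or $\operatorname{sh}v\lhd\kappa$. The same holds for left descents and $P(v)$. This is the unitriangularity of the Kostka matrix.

The algebra $H_d$ is split semisimple over $K$. Let $1_\kappa$ be the central idempotent of the block labelled $\kappa$ by (F1). These idempotents are fixed by $*$, so the blocks are orthogonal. Let $I_k$ be the sum of the blocks with $a(\kappa)\ge k$. The next lemma orthonormalizes the projected canonical basis of [B3].

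**Lemma 3.** *The block $1_\kappa H_d$ has matrix units $e_{PQ}$ with $e_{PQ}^*=e_{QP}$, and there is $\gamma_\kappa\in K$ with $u^{-a(\kappa)}\gamma_\kappa\equiv1$, such that the elements $\epsilon_v=\gamma_\kappa e_{P(v)Q(v)}$ are orthonormal and $\epsilon_v\equiv1_\kappa C_v\equiv T_v$.*

*Proof.* The element $D_{PQ}=1_\kappa C_{PQ}$ is $C_{PQ}$ minus its orthogonal projection on the span of the $C_w$ with $\operatorname{sh}w\lhd\kappa$. The Gram matrix of the $C_w$ is congruent to the identity, so $D_{PQ}\equiv C_{PQ}$.

On the block, $\tau$ is $c^{-1}$ times the matrix trace for some $c\in K$. By (F1),
$$\langle D_{PQ},D_{P'Q'}\rangle=\phi(P,P')\phi(Q,Q')/c.$$
Put $k=a(\kappa)$. Taking all four tableaux equal to $Y_\kappa$ gives $u^{-2k}c\equiv1$. Taking $P=P'=Y_\kappa$ then shows that the matrix $u^{-k}\phi$ is congruent to the identity. Define $\gamma_\kappa=\sqrt c$ and $\psi=(u^{-k}\phi)^{-1/2}$ by the binomial series. The elements $e_{PQ}=u^{-k}\sum_{P',Q'}\psi_{PP'}D_{P'Q'}\psi_{Q'Q}$ have the required properties. ∎

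Make $B=H_{n+d}$ an $H_d$-bimodule. The right action is ordinary multiplication, and the left action is $g\cdot h=g^{[n]}h$. Both commute with ordinary left multiplication by $H_n$.

The Robinson–Schensted correspondence and evacuation show that
$$z\longmapsto\big(P(\operatorname{tp}z),\ t(z),\ Q(\operatorname{hd}z)\big)$$
is a bijection from $S_{n+d}$ onto the triples $(P,t,Q)$ in which $t$ is an up-then-down path from the shape of $Q$ to the shape of $P$. We write $z=[P,t,Q]$.

Knuth moves among the first $d$ letters change only $Q$. Dual Knuth moves among the $d$ largest letters change only $P$. Factoring $T_z$ along the two parabolic subgroups and applying Lemma 3 therefore gives
$$e_{UU'}\cdot T_{[P,t,Q]}\equiv\delta_{U'P}T_{[U,t,Q]},\qquad T_{[P,t,Q]}\,e_{UU'}\equiv\delta_{QU}T_{[P,t,U']}.\tag{2}$$

**Lemma 4.** *(a) The space $BI_k$ is spanned by the $C_z$ with $a(\operatorname{hd}z)\ge k$.*

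*(b) If $Q$ has shape $\kappa$ and $Y=Y_\kappa$, then*
$$\rho_\kappa^{-1}C_{[P,t,Y]}C_{YQ}\ \in\ C_{[P,t,Q]}+\sum_{a(\operatorname{hd}y)>a(\kappa)}A_0C_y.$$
*The analogous statements hold for the left action, with $\operatorname{tp}$ in place of $\operatorname{hd}$.*

This is close to results in [G2]. We give a direct proof.

*Proof.* Use descending induction on $k$, and assume (a) for $k+1$. Let $a(\kappa)=k$, and let $h$ be the left side of (b). By (F2), $C_{YQ}=C_{w_\kappa}g$ with $g$ defined over $A$, and $C_{[P,t,Y]}C_{w_\kappa}=\rho_\kappa C_{[P,t,Y]}$. So $h$ is defined over $A$. It is bar-invariant, so its coefficients in the basis $\{C_y\}$ lie in $A_0$.

Multiply on the right by $\sum_{a(\lambda)\le k}1_\lambda$. This kills the $C_y$ with $a(\operatorname{hd}y)>k$, by induction. By (2) it sends every other $C_y$ to an element congruent to $T_y$. By Lemma 3 and (2), it sends $h$ to $\rho_\kappa^{-1}C_{[P,t,Y]}1_\kappa C_{YQ}\equiv T_{[P,t,Q]}$. Since $A_0\cap u^{-1}\mathcal O=0$, statement (b) follows.

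Hence $BI_k$ contains every $C_z$ with $a(\operatorname{hd}z)\ge k$. As $B$ is free over $H_d$, a dimension count gives (a). The proof for the left action is the same. ∎

## 3. The partial trace and its canonical basis

Define $\chi=\chi_{n,d}:B\to B$ by
$$\chi(h)=\sum_{\kappa\vdash d}\gamma_\kappa\sum_{U\text{ of shape }\kappa}e_{Y_\kappa U}\cdot h\,e_{UY_\kappa}.$$
For $P,Q$ of shape $\kappa$, the matrix unit relations give
$$\chi(he_{QP})=\chi(e_{QP}\cdot h)=\gamma_\kappa\,e_{Y_\kappa P}\cdot h\,e_{QY_\kappa}.\tag{3}$$
In particular, $\chi(g\cdot h)=\chi(hg)$ for all $g\in H_d$. They also give
$$\langle\chi(h),\chi(h')\rangle=\sum_{v\in S_d}\langle\epsilon_v\cdot h,h'\epsilon_v\rangle=\sum_{v\in S_d}\langle T_v\cdot h,h'T_v\rangle.\tag{4}$$
The second equality holds because the sum does not depend on the orthonormal basis of $H_d$.

The image of $\chi$ is the orthogonal sum $Z=\bigoplus_\kappa Z_\kappa$, where $Z_\kappa=e_{Y_\kappa Y_\kappa}\cdot Be_{Y_\kappa Y_\kappa}$. The map $\chi$ acts on $Z_\kappa$ as the scalar $\gamma_\kappa$. Therefore
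$$\chi(\mathcal L)=\bigoplus_\kappa u^{a(\kappa)}(\mathcal L\cap Z_\kappa).\tag{5}$$
Put $Z_{\ge k}=\bigoplus_{a(\kappa)\ge k}Z_\kappa$. For a loop $t$ with base $\kappa$, put
$$T_t=T_{[Y_\kappa,t,Y_\kappa]},\qquad b_t=\rho_\kappa^{-1}\chi(C_{[Y_\kappa,t,Y_\kappa]}).$$

**Lemma 5.** *For every $z\in S_{n+d}$, the element $\chi(C_z)$ lies in $\sum_tA_0b_t$.*

*Proof.* Call $h\in B$ *$\mu$-symmetric* if $T_s\cdot h=hT_s=uh$ for every simple reflection $s$ of $W_\mu$. We prove that $\rho_\mu^{-1}\chi(C_z)\in\sum_t A_0b_t$ whenever $C_z$ is $\mu$-symmetric. The lemma is the case $\mu=(d)$.

We treat all $\mu$ together, by descending induction on $\sigma(z)=a(\operatorname{hd}z)+a(\operatorname{tp}z)$. Let $z=[P,t,Q]$. Assume $a(\operatorname{hd}z)\ge a(\operatorname{tp}z)$; the other case follows by exchanging the two actions. Let $\kappa$ be the shape of $Q$, put $Y=Y_\kappa$, and set
$$h=\rho_\kappa^{-1}C_{[P,t,Y]}C_{YQ},\qquad h'=\rho_\mu^{-1}C_{YQ}\cdot C_{[P,t,Y]}.$$
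By (3), $\rho_\mu^{-1}\chi(h)=\rho_\kappa^{-1}\chi(h')$.

The element $h$ is $\mu$-symmetric. By Lemma 4(b) and (F2), $h-C_z$ is an $A_0$-combination of $\mu$-symmetric elements $C_y$ with $a(\operatorname{hd}y)>a(\operatorname{hd}z)$. They satisfy $a(\operatorname{tp}y)\ge a(\operatorname{tp}z)$, by the left version of Lemma 4(a). So the induction hypothesis applies to them.

The element $h'$ is $\kappa$-symmetric and bar-invariant. It is defined over $A$, because $C_{YQ}=gC_{w_\mu}$ with $g$ defined over $A$, and $C_{w_\mu}\cdot C_{[P,t,Y]}=\rho_\mu C_{[P,t,Y]}$. So $h'$ is an $A_0$-combination of $\kappa$-symmetric elements $C_y$. By (F3), each such $y$ either has the form $[Y,t',Y]$ or satisfies $\sigma(y)>2a(\kappa)\ge\sigma(z)$. In the first case $\rho_\kappa^{-1}\chi(C_y)=b_{t'}$. In the second case the induction hypothesis applies. ∎

**Proposition 6.** *The space $Z$ has a basis $\{c_t\}$, indexed by the loops, with the following properties for all $z\in S_{n+d}$.*

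*(a) We have $c_t\equiv T_t$, and the $c_t$ with $a(t)\ge k$ span $Z_{\ge k}$.*

*(b) We have $\chi(C_z)\in\sum_tA_0c_t$.*

*(c) The elements $u^{a(t)}c_t$ form an $\mathcal O$-basis of $\chi(\mathcal L)$. Modulo $u^{-1}\chi(\mathcal L)$, both $\chi(C_z)$ and $\chi(T_z)$ equal $u^{a(t(z))}c_{t(z)}$ if $z$ is balanced, and $0$ otherwise.*

*(d) We have $\chi(C_z)\in Z_{\ge k}$ for $k=\max(a(\operatorname{hd}z),a(\operatorname{tp}z))$. If $z=[U,t,U]$, then $\chi(C_z)\in\phi(U,U)c_t+Z_{\ge k+1}$.*

*Proof.* Let $t$ have base $\kappa$, and put $Y=Y_\kappa$. Since $C_{[Y,t,Y]}\in BC_{w_\kappa}$, we have $b_t\in b_t^0+Z_{\ge a(t)+1}$ with $b_t^0\in Z_\kappa$. By (2), $b_t^0\equiv T_t$.

Also by (2), the orthogonal projection onto $Z_\kappa$ reduces modulo $u^{-1}$ to the coordinate projection onto the $T_t$ with base $\kappa$. So the corresponding $b_t^0$ form an $\mathcal O$-basis of $\mathcal L\cap Z_\kappa$.

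Define $c_t$ by descending induction on $a(t)$. Write $b_t=b_t^0+\sum_{a(s)>a(t)}g_sc_s$. Let $g_s^0$ be the component of $g_s$ in $A_0$, and put $c_t=b_t-\sum_s g_s^0c_s$. This gives (a). The $c_t$ and the $b_t$ have the same $A_0$-span, so Lemma 5 gives (b).

We have $c_t-b_t^0\in\mathcal L\cap Z_{\ge a(t)+1}$. By (5), this implies $u^{a(t)}(c_t-b_t^0)\in u^{-1}\chi(\mathcal L)$. Now (c) follows from (5), (2) and the definition of $\chi$.

The map $\chi$ sends $BI_k$ and $I_k\cdot B$ into $Z_{\ge k}$. So the first assertion of (d) follows from Lemma 4(a). If $z=[U,t,U]$, then Lemma 4(b), applied on both sides, gives
$$C_z\in\rho_\kappa^{-2}\,C_{UY}\cdot C_{[Y,t,Y]}C_{YU}+BI_{k+1}+I_{k+1}\cdot B.$$
Apply $\chi$, and use (3) and $C_{YU}C_{UY}\in\phi(U,U)C_{w_\kappa}+I_{k+1}$. This gives $\chi(C_z)\in\phi(U,U)b_t+Z_{\ge k+1}$, as required. ∎

## 4. Multiplication and the partial trace

For $x\in W_d^+$, let $z_x\in S_{n+d}$ be obtained from $\omega(x)$ by sorting its first $d$ letters into increasing order. Let $\mathcal D$ be the set of elements of $\mathcal N_{n,d}$ with increasing head. It is defined by $z(1)<\dots<z(d)<n+d$, so $|\mathcal D|=|W_d^+|$.

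**Lemma 7.** *The map $x\mapsto z_x$ is a bijection $W_d^+\to\mathcal D$, and $m(T_{z_x})=T_x$.*

*Proof.* It suffices to prove that $z_x\in\mathcal N_{n,d}$ and $m(T_{z_x})=T_x$. We induct on $d$, the case $d=0$ being trivial.

Let $k$ be the smallest letter of the corner word. If a corner letter exceeds $n$, subtracting $n$ gives another corner letter. So $k\le n$, and every corner letter is congruent to one of $k,\dots,n$ modulo $n$.

For $1\le v<k$ we have $x^{-1}(v)>0\ge x^{-1}(k)$. Hence $x=r_kx_1$ is a reduced factorization, with $x_1^{-1}(1)\le0$. Thus $x_1=\pi x'$ with $x'\in W_{d-1}^+$, and $T_x=T_{r_k}\pi T_{x'}$.

The word $\omega(x_1)$ arises from $\omega(x')$ by inserting a new smallest letter in one of the first $d$ positions. So $z_{x_1}=z_{x'}^{[1]}$.

The affine permutation $r_k^{-1}$ is increasing on the integers congruent to $k,\dots,n$. It therefore preserves the relative order of the corner letters of $x$, and of the letters $x(j)>n$ with $j\le n$. The remaining positive letters $x(j)$ with $j\le n$ are $1,\dots,n$. Hence $z_x=r_kz_{x'}^{[1]}$, where now $r_k\in S_n\subset S_{n+d}$. So $z_x\in\mathcal N_{n,d}$, and $m(T_{z_x})=T_{r_k}\pi T_{x'}=T_x$. ∎

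**Lemma 8.** *There is a linear map $\iota:M_d\to Z$ with $\iota\circ m=\chi|_{N_d}$.*

*Proof.* Let $z\in\mathcal N_{n,d}\setminus\mathcal D$. Choose $i<d$ with $z(i)>z(i+1)$, and put $y=zs_i$. The first $i+1$ letters of $y$ are less than $n+i$. So the $(i+1)$-st entry of its Lehmer code is at most $n-2$, and the corresponding factor of $T_y$ lies in $H_n^{[i-1]}$. Hence $T_y=XX'$ with
$$X\in H_nH_n^{[1]}\cdots H_n^{[i-1]},\qquad X'\in H_n^{[i+1]}\cdots H_n^{[d]}.$$
Here $T_i$ commutes with $X'$, and $T_{n+i}$ commutes with $X$. So $T_z=T_yT_i=XT_iX'$ and $T_{n+i}T_y=XT_{n+i}X'$.

Both elements lie in $N_d$. They have the same image under $m$, because $T_1\pi^2=\pi^2T_{n-1}$. They have the same image under $\chi$, by (3). Moreover, $T_{n+i}T_y$ is a combination of $T_y$ and $T_{s_{n+i}y}$, and both indices precede $z$ lexicographically.

By induction, $N_d=\operatorname{span}\{T_z:z\in\mathcal D\}+(\ker m\cap\ker\chi)$. By Lemma 7, $m$ maps the first summand isomorphically onto $M_d$. So $\ker m\subseteq\ker\chi$. ∎

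## 5. Identifying the affine Kazhdan–Lusztig basis

Let $\operatorname{ins}_p(w)$ be the permutation obtained from $w$ by inserting a new smallest letter in position $p$. The linear isometry $T_w\mapsto T_{\operatorname{ins}_p(w)}$ is given by
$$\operatorname{ins}_p(h)=h^{[1]}T_1T_2\cdots T_{p-1}.$$

For $n,d\ge1$ there is a well-defined isometry
$$\Pi:\ \chi_{n,d-1}(h)\longmapsto\chi_{n,d}(h^{[1]})\qquad(h\in H_{n+d-1}).$$
To see this, apply (4) to $h^{[1]}$ and $h'^{[1]}$. The element $T_v\cdot h^{[1]}$ is supported on permutations fixing $1$. So the term indexed by $v$ vanishes unless $v(1)=1$. The remaining terms form the sum (4) for $h$ and $h'$.

If $w=[P,t,Q]$ and $t$ is a loop with base $\kappa$, put
$$f_w=e_{Y_\kappa P}\cdot T_w\,e_{QY_\kappa}\in Z_\kappa.$$
By (2), $f_w\equiv T_t$.

**Lemma 9.** *Let $n\ge1$, $w'\in S_{n+d-1}$ and $w=\operatorname{ins}_p(w')$ with $p\le d$. Suppose that the profiles of $w'$ and $w$, for the parameters $(n,d-1)$ and $(n,d)$, are both loops. Then $\Pi f_{w'}\equiv f_w$.*

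*Proof.* Write $w'=[P',t',Q']$ with base $\kappa$, and $w=[P,t,Q]$ with base $\lambda$. Both $\Pi f_{w'}$ and $f_w$ have squared norm congruent to $1$. So $\beta=\langle\Pi f_{w'},f_w\rangle$ lies in $\mathcal O$, and it suffices to prove that $\beta\equiv1$.

Let $F_{UU'}=e_{UU'}^{[1]}\in H_d$ be the shifted matrix units of $H_{d-1}$. Put $\eta=(e_{P'P'}\cdot T_{w'}e_{Q'Q'})^{[1]}$, and define
$$\varphi(g)=\langle\chi(\eta g),f_w\rangle\qquad(g\in H_d).$$
We evaluate $\varphi$ in two ways at $g_0=Re_{QP}$, where $R=T_1\cdots T_{p-1}$.

First, $\eta R\equiv T_w$. So (3) gives $\gamma_\lambda^{-1}\varphi(g_0)\equiv1$. In particular $\varphi\ne0$.

Second, (3) gives $\varphi(g)=\varphi(1_\lambda F_{Q'Q'}gF_{P'P'})$ for all $g$. The map $g\mapsto1_\lambda F_{Q'Q'}gF_{P'P'}$ is an orthogonal projection. Its rank is at most one, since restriction from $H_d$ to $H_{d-1}$ is multiplicity-free. As $\varphi\neq0$, its image is a line.

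This line is spanned by $\xi=\gamma_\lambda1_\lambda F_{Q'P'}$. The vector $\xi$ has norm $1$, because $1_\lambda F_{P'P'}$ is an idempotent of rank one in the block $\lambda$. Hence $\varphi(g)=\varphi(\xi)\langle\xi,g\rangle$. By (3), $\chi(\eta F_{Q'P'})=\gamma_\kappa\Pi f_{w'}$, so $\varphi(\xi)=\gamma_\lambda\gamma_\kappa\beta$. Therefore
$$1\equiv\gamma_\lambda^{-1}\varphi(g_0)=\beta\,\gamma_\kappa\gamma_\lambda\,\tau(F_{P'Q'}Re_{QP})=\beta\,\big\langle\operatorname{ins}_p(\gamma_\kappa e_{P'Q'}),\ \gamma_\lambda e_{PQ}\big\rangle.$$
By Lemma 3, both entries of the last pairing are congruent to standard basis vectors of $H_d$. So the pairing is congruent to $0$ or $1$. Since $\beta\in\mathcal O$, we conclude that $\beta\equiv1$. ∎

**Theorem 10.** *For every $x\in W_d^+$ we have $\iota(C_x)=c_{t(x)}$.*

*Proof.* We first prove the following claim by induction on $n+d$.

*Let $w\in S_{n+d}$ satisfy $\operatorname{hd}w=\operatorname{tp}w$, and let $z$ be obtained by sorting the first $d$ letters of $w$. If $z\in\mathcal N_{n,d}$, then $\chi(T_z)\equiv f_w$.*

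This is trivial for $d=0$. If $d\ge1$, then $n\ge z(1)\ge1$. Write $w=\operatorname{ins}_p(w')$, and let $z'$ be the pattern of $z$ with its letter $1$ deleted.

Suppose $p>d$. Deleting the letter $1$ changes neither the head nor the top, so $w'$ and $z'$ satisfy the hypotheses for $(n-1,d)$. The map $\operatorname{ins}_p$ is an isometric map of $H_d$-bimodules, so it commutes with $\chi$. Hence
$$\chi(T_z)=\operatorname{ins}_p\chi(T_{z'})\equiv\operatorname{ins}_pf_{w'}=f_w.$$

Suppose $p\le d$. For the parameters $(n,d-1)$, the head and top of $w'$ arise from those of $w$ by deleting the smallest letter. So they are equal. Also $z=z'^{[1]}$, with $z'\in\mathcal N_{n,d-1}$. By induction and Lemma 9,
$$\chi(T_z)=\Pi\chi(T_{z'})\equiv\Pi f_{w'}\equiv f_w.$$
This proves the claim.

Apply the claim to $w=\omega(x)$. By Lemmas 7 and 8, $\iota(T_x)\equiv c_{t(x)}$ for all $x\in W_d^+$. Hence also $\iota(C_x)\equiv c_{t(x)}$.

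By Lemma 7, $C_x=m(h)$ for some $h\in N_d$ defined over $A$. Since $m$ commutes with the bar involution, we may replace $h$ by $(h+\bar h)/2\in\sum_zA_0C_z$. Proposition 6(b) then gives $\iota(C_x)\in\sum_tA_0c_t$. As $A_0\cap u^{-1}\mathcal O=0$, the congruence $\iota(C_x)\equiv c_{t(x)}$ is an equality. ∎

## 6. Every primitive loop occurs

**Proposition 11.** *Every primitive loop is the profile of a balanced element of $\mathcal N_{n,d}$.*

*Proof.* We induct on $d$. For $d=0$ this is the Robinson–Schensted correspondence. Let $d\ge1$, and let $t=(\lambda^0,\dots,\lambda^{2n})$ be primitive with base $\kappa$.

**Step 1: choosing a corner.** Given a part $j_0$ of $\kappa$, define its *walk* as follows. Let $j_i$ be the least part of $\lambda^i$ that is at least $j_{i-1}$, with $j_i=\infty$ if there is none. Let $\tilde\lambda^i$ be $\lambda^i$ with one part $j_i$ decreased by one, or $\lambda^i$ itself if $j_i=\infty$. The walk *escapes* if $j_{2n}=\infty$. A positive integer is *bad* for the walk if it is a part of every $\tilde\lambda^i$.

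We claim that some escaping walk has no bad integer. By primitivity, no walk is constant. So the walk from the largest part of $\kappa$ escapes.

A finite value $j$ taken by an escaping walk is not bad. Indeed, let $i$ be the last index with $j_i=j$. Then $j$ is not a part of $\lambda^{i+1}$. So $j$ occurs exactly once in $\lambda^i$, and does not occur in $\tilde\lambda^i$.

Now let $j$ be the largest bad integer of an escaping walk $(j_i)$. It is a part of $\tilde\lambda^{2n}=\kappa$. Let $i$ be the first index at which $j$ is not a part of $\lambda^i$; such an index exists by primitivity. Since $j$ is a part of $\tilde\lambda^i$, we have $j_i=j+1$.

The walk starting from $j$ stays at $j$ before time $i$, moves to $j+1$ at time $i$, and then agrees with the old walk. So it escapes, and neither $j$ nor $j+1$ is bad for it. Before time $i$, both walks are at most $j+1$. So the partitions $\tilde\lambda$ of the two walks have the same parts of size at least $j+2$. Thus every bad integer of the new walk is less than $j$. Iterating proves the claim.

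Fix an escaping walk with no bad integer. Let $\Delta$ denote deletion of the smallest entry of a tableau, followed by jeu de taquin and standardization. By a reverse slide, choose a standard tableau $U$ of shape $\kappa$ such that $\Delta U$ has shape $\tilde\lambda^0$. Put $z=[U,t,U]$.

**Step 2: deleting the first letter.** Let $w^i$ be the subword of $z$ whose shape defines $\lambda^i$. We claim that deleting the letter $z(1)$ from $w^i$ gives shape $\tilde\lambda^i$, and that this letter is absent from $w^i$ exactly when $j_i=\infty$.

Deleting the first letter of a word applies $\Delta$ to its recording tableau. This gives the claim for $i=0$. Assume the claim for $i$, with $j_i$ finite. Let $b=\lambda^i/\tilde\lambda^i$, a box in column $j_i$. Let $b'$ be the box by which $\lambda^i$ and $\lambda^{i+1}$ differ.

* For $i<n$, use the local rule for jeu de taquin. The next deleted box is $b'$ if $b'$ is adjacent to $b$, and is $b$ otherwise. Its column changes only if $b'$ is immediately to the right of $b$. This is exactly the case in which the part $j_i$ disappears, and the new column is then $j_i+1$.
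* For $i\ge n$, we remove the smallest letter of $w^i$. Use the backward Robinson–Schensted local rule for the reverse-complement of $w^i$; reverse-complementation preserves shapes. If $b'\ne b$, the deleted box remains $b$. If $b'=b$ lies in row $l>1$, the deleted box becomes the last box of row $l-1$. If $b'=b$ lies in row $1$, the letter being removed is $z(1)$.

In every case the new column is $j_{i+1}$, which proves the claim.

Since the walk escapes, $k:=z(1)\le n$. Let $z'$ be the pattern of $z(2)\cdots z(n+d)$, so that $z=r_kz'^{[1]}$. For the parameters $(n,d-1)$, both $Q(\operatorname{hd}z')$ and $P(\operatorname{tp}z')$ equal $\Delta U$. So $z'$ is balanced. Its profile contains every $\tilde\lambda^i$, and is therefore primitive.

**Step 3: moving into $\mathcal N_{n,d}$.** By induction there is a balanced $y'\in\mathcal N_{n,d-1}$ with $t(y')=t(z')$. By Proposition 6(c),
$$T_{y'}-T_{z'}\in u^{-1}\mathcal L+\ker\chi_{n,d-1}.$$
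The map $h\mapsto T_{r_k}h^{[1]}$ sends standard basis vectors to standard basis vectors. It sends $\ker\chi_{n,d-1}$ into $\ker\chi_{n,d}$, because $\chi(T_{r_k}h^{[1]})=T_{r_k}\Pi\chi(h)$.

So $y=r_ky'^{[1]}\in\mathcal N_{n,d}$ satisfies $\chi(T_y)-\chi(T_z)\in u^{-1}\chi(\mathcal L)$. By Proposition 6(c) again, $y$ is balanced and $t(y)=t$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** We first count the primitive loops. Let $\mathsf U$ and $\mathsf D$ be the up and down operators of Young's lattice, so that $\mathsf{DU}-\mathsf{UD}=1$. Let $G_n(q)$ count loops by the size of the base. It is the graded trace of $\mathsf D^n\mathsf U^n$. The identity
$$\mathsf D^n\mathsf U^n=\mathsf U\mathsf D^n\mathsf U^{n-1}+n\mathsf D^{n-1}\mathsf U^{n-1}$$
and cyclicity of the trace give $G_n=qG_n+nG_{n-1}$. This yields the known formula $G_n=n!\,(1-q)^{-n}G_0$ (compare [SS]), where $G_0$ counts partitions.

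Every loop arises uniquely from a primitive loop by adjoining the parts of one partition to each of its terms. So the primitive loops have generating function $n!\,(1-q)^{-n}$. Their number in degree $d$ is $n!\binom{n+d-1}{d}=|W_d^+|$.

By Lemma 8 and Theorem 10,
$$\chi(C_z)=\sum_xm_{z,x}\,c_{t(x)}\qquad(z\in\mathcal N_{n,d}).$$
If $z$ is balanced, then $c_{t(z)}$ occurs on the left by Proposition 6(c). So $t(z)=t(x)$ for some $x$. By Proposition 11, every primitive loop therefore has the form $t(x)$. The count above now proves (c).

In particular, the $c_{t(x)}$ are distinct, and $m_{z,x}$ is the coefficient of $c_{t(x)}$ in $\chi(C_z)$. Parts (a) and (b) follow from Proposition 6(c). Part (d) follows from Proposition 6(d). ∎

**Proof of Corollary 2.** (a) Let $\Gamma\subseteq S_n$ index the basis of $E$. Induction of canonical bases commutes with cellular subquotients [HY; B1, Proposition 2.6]. So the basis of $N_d\otimes_{H_n}E$ consists of the images of the $C_z$ whose last $n$ letters have pattern in $\Gamma$. The basis of $M_d\otimes_{H_n}E$ consists of the images of the $C_x$ for which $\omega(x)$ has the same property.

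The first half of a profile determines, by rectification, the recording tableau of the last $n$ letters. It therefore determines the left cell of their pattern. So $z$ indexes a basis element for $E$ if and only if $\theta(z)$ does.

(b) The left $H_n$-cells of $N_d$ and $M_d$ are the sets $\{vy:v\in S_n,\ Q(v)=Q\}$, with $Q$ fixed and $y$ a fixed minimal coset representative [B1, Theorem 3.5 and §4.5]. As in (2), the matrix unit $e_{UU'}$ of $H_n$ acts on canonical basis elements, modulo $u^{-1}$, by changing $P(v)=U'$ to $U$. It kills those with $P(v)\ne U'$.

The span of the $C_x$ with $\alpha(x)\ge k$ is $\iota^{-1}(Z_{\ge k})$, which is $H_n$-stable. So $\alpha$ is constant on left cells, and $e_{UU'}$ acts by the same rule on the reduction of the lattice with basis $u^{\alpha(x)}C_x$. The reduction of $m$ commutes with these operators. By Theorem 1, it is given by $\theta$ on balanced elements and is zero on the others. This proves (b).

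(c) Put $\varepsilon=1/[2]$, and let $G$ be the matrix with entries $G_{xz}=\varepsilon^{\alpha(x)}m_{z,x}$. By Theorem 1 these entries are polynomials in $\varepsilon$, and $G(0)$ is the $0$–$1$ matrix of $\theta$. Choose $z(x)\in\theta^{-1}(x)$ for each $x$. The square submatrix $G_1$ on these columns satisfies $G_1(0)=I$. The elements
$$\nu_z=C_z-\sum_x\big(G_1^{-1}(G-G(0))\big)_{xz}\,C_{z(x)}$$
have the required properties, since $\varepsilon$ is bar-invariant and vanishes at $u=0$. ∎

### The non-affine reduced map

Let $d\le n$. Let $H'\subseteq H''\subseteq H_n$ be the Hecke algebras of $S_1^d\times S_{n-d}$ and $S_d\times S_{n-d}$. The natural map
$$\tilde\beta:H_n\otimes_{H'}E\to H_n\otimes_{H''}E$$
is, for $d=2$, the map of [B1, Theorem 8.8].

Let $E$ and $\Gamma$ be as above. The canonical bases of the source and target are $\tilde C_{wv,y}$ and $\tilde C_{w,y}$. Here $w$ is minimal in $w(S_d\times S_{n-d})$, $v\in S_d$ and $y\in\Gamma$. Write $y=y_0y_1$, with $y_0\in S_d$ and $y_1$ minimal in $S_dy$.

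**Proposition 12.** *The coefficient of $\tilde C_{w',y'}$ in $\tilde\beta(\tilde C_{wv,y})$ has degree at most $a(y'_0)$. Its coefficient of $u^{a(y_0')}$ is $1$ if*
$$w'=w,\quad y'_1=y_1,\quad Q(v)=P(y_0),\quad P(y'_0)=P(v),\quad Q(y'_0)=Q(y_0),$$
*and is $0$ otherwise.*

*Proof.* By [B1, Proposition 2.6] we may take $E=H_n$. The lattice of the source has the $\mathcal O$-basis $T_w\epsilon_v\otimes\epsilon_{y_0}T_{y_1}\equiv\tilde C_{wv,y}$. The image of this vector is $T_w\otimes\epsilon_v\epsilon_{y_0}T_{y_1}$.

By Lemma 3, $\epsilon_v\epsilon_{y_0}=0$ unless $Q(v)=P(y_0)$. In that case it equals $\gamma_{\operatorname{sh}v}\,\epsilon_{y_0'}$, with $y_0'$ as in the statement. So the image lattice $\Lambda$ has basis $u^{a(y_0)}T_w\otimes\epsilon_{y_0}T_{y_1}$.

Apply $*$ to Lemma 4(a), with $H_n$ in place of $B$. This shows that $I_kH_n$ is spanned by the $C_y$ with $a(y_0)\ge k$, so it is a cellular $H''$-submodule. Hence $\tilde C_{w,y}$ lies in $H_n\otimes_{H''}I_{a(y_0)}H_n$. It is congruent to $T_w\otimes\epsilon_{y_0}T_{y_1}$. So $u^{a(y_0)}\tilde C_{w,y}$ agrees with the corresponding basis vector of $\Lambda$ modulo $u^{-1}\Lambda$. The proposition follows. ∎
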